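\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\F}{\mathbb F}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\vp}{\mathsf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title{Zero-Sums with Length in an Interval for Groups of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_n\oplus C_{mn}$ with $n\geq 2$ and $m\geq 1$, and let $D=mn+n-1$ be its Davenport constant. The longest sequences over $G$ having no zero-sum subsequence with length in $[1,b]$ are known, through work completed by Grynkiewicz and Liu and by Ebert and Grynkiewicz. We solve the direct and the inverse problem with $[1,b]$ replaced by an arbitrary interval $[a,b]$ containing a multiple of $mn$. The least length forcing a zero-sum with length in $[a,b]$ is $a-1+\max\{D,2D-b\}$. For $a\leq mn<b$, an extremal sequence either comes from one for $[1,b]$ by adjoining zeros and copies of a term of order $n$, or belongs to one further explicit family. For $a>mn$, the extremal sequences come from zero-sum free sequences by a similar construction and a translation. The proof reduces the problem to $C_p\oplus C_p$, where binary quadratic forms yield a covering theorem for subsums of a fixed length.
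\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Our notation for sequences is that of \cite{GH,GL2}. We recall it first.

\subsection*{Notation}
Intervals consist of integers, $(x)_n\in[0,n-1]$ is the residue of $x$ modulo $n$, and $C_n$ is a cyclic group of order $n$. A \textbf{basis} of a group $G$ of rank two is a pair $(e_1,e_2)$ with $G=\la e_1\ra\oplus\la e_2\ra$.

Sequences $S=g_1\bdot\ldots\bdot g_\ell$ over $G$ are finite and unordered, and they form the monoid $\Fc(G)$. We write $|S|$ for the length, $\sigma(S)$ for the sum, $\supp(S)$ for the set of terms, $\vp_g(S)$ for the multiplicity of $g$, and $\mathsf h(S)$ for the largest multiplicity. The sequence $g^{[i]}$ consists of $i$ copies of $g$. If $T\mid S$, that is, if $T$ is a subsequence of $S$, then $S\bdot T^{[-1]}$ is its complement. The \textbf{translate} $g+S$ is obtained by adding $g$ to every term. Put
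$$\Sigma_i(S)=\{\sigma(T):\;T\mid S,\ |T|=i\}\quad\mbox{and}\quad\Sigma_{\geq i}(S)=\bigcup_{l\geq i}\Sigma_l(S).$$
We call $S$ a \textbf{zero-sum} if $\sigma(S)=0$, and \textbf{zero-sum free} if $0\notin\Sigma_{\geq1}(S)$. For $1\leq a\leq b$, we say that $S$ \textbf{avoids} $[a,b]$ if $0\notin\Sigma_i(S)$ for all $i\in[a,b]$. For $c\in[0,b-a]$, it is immediate that
\begin{equation}\label{pad}
S\mbox{ avoids }[a,b]\quad\Longleftrightarrow\quad S\bdot0^{[c]}\mbox{ avoids }[a+c,b].
\end{equation}

\subsection*{Background}
Let $\mathsf s_{[a,b]}(G)$ be the least $\ell$ such that no sequence of length $\ell$ over $G$ avoids $[a,b]$. This is a case of the invariant $\mathsf s_L(G)$ of \cite{GGS}, and it is finite exactly when $[a,b]$ contains a multiple of $\exp(G)$. Unless we say otherwise,
$$G=C_n\oplus C_{mn},\quad n\geq2,\quad m\geq1,\quad N=mn,\quad D=N+n-1.$$
Here $D$ is the Davenport constant $\mathsf D(G)$, so the longest zero-sum free sequences $T$ have length $D-1$. By maximality, they satisfy $\Sigma_{\geq1}(T)=G\setminus\{0\}$.

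For $a=1$, Wang and Zhao \cite{WZ} proved
\begin{equation}\label{WZ}
\mathsf s_{[1,b]}(G)=\max\{D,2D-b\}\quad\mbox{for }b\geq N.
\end{equation}
The inverse problem asks for the longest sequences that avoid $[1,D-k]$, where $k\in[0,n-1]$. The cases $k\leq1$ and $k=n-1$ were settled in a series of works including \cite{GGG,ReiherB,Schmid2,SchmidR}. For $k\in[2,n-2]$, Grynkiewicz and Liu reduced the problem to $m=1$ in \cite{GL2} and further to prime $n$ in \cite{GL1}. Ebert and Grynkiewicz \cite{EG} then finished the prime case, which had been begun in \cite{GWZ}. Thus the case $a=1$ is complete.

At the other end, Reiher's proof of Kemnitz's conjecture \cite{ReiherK} leads to
\begin{equation}\label{EGZ}
\mathsf s_{[N,N]}(G)=2N+2n-3;
\end{equation}
see \cite[Theorem 5.8.3]{GH}. Schmid \cite{SchmidR} solved the corresponding inverse problem assuming Property D, which Liu \cite[Corollary 1.4]{Liu} has recently proved. In view of \eqref{pad}, this settles all intervals with $b=N$; see \cite{GZ} for such intervals in other groups. The value of $\mathsf s_{[tN,tN]}(G)$ for $t\geq2$ is also known (see \cite[Section 6]{GG}), and Girard \cite{Girard} solved the inverse problem in which all lengths $\geq a$ are forbidden, for $a\leq n$.

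In this paper we treat every interval.

\begin{theorem}\label{thm-direct}
If $[a,b]$ contains a multiple of $N$, where $a\geq 1$, then
$$\mathsf s_{[a,b]}(G)=a-1+\max\{D,2D-b\}.$$
\end{theorem}

For such an interval, call $S$ \textbf{$[a,b]$-extremal} if it avoids $[a,b]$ and $|S|=a-2+\max\{D,2D-b\}$. Our main result extends the characterization of \cite{GL2,EG} from $a=1$ to all $a\leq N$. When $b\leq D$, this is the whole range in which the invariant is finite.

\begin{theorem}\label{thm-main}
Let $1\leq a\leq N<b$. A sequence $S\in\Fc(G)$ is $[a,b]$-extremal if and only if one of the following holds.
\begin{itemize}
\item[(a)] $S=0^{[a-1-un]}\bdot e^{[un]}\bdot T$, where $T$ is $[1,b]$-extremal, $0\leq un\leq a-1$, and either $u=0$ or else $\ord(e)=n$ and $\vp_e(T)=n-1$.
\item[(b)] $a\geq N-n+1$, $b=D-k$ with $k\in[0,n-2]$, and
$$S=0^{[a-1-N+n]}\bdot g_1^{[N-1]}\bdot g_2^{[N-1]}\bdot(g_1+g_2)^{[k]}$$
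for some generating set $\{g_1,g_2\}$ of $G$ with $\ord(g_1-g_2)=N$.
\end{itemize}
If $m=1$, then (a) holds with $u=0$.
\end{theorem}

When $ng_1$ and $ng_2$ are both nonzero, the sequence in (b) is not of the form (a). The next theorem covers the remaining intervals.

\begin{theorem}\label{thm-long}
Let $tN\in[a,b]$ with $t\geq2$. A sequence $S\in\Fc(G)$ is $[a,b]$-extremal if and only if $S\bdot0^{[tN-a]}=-g+(T\bdot Z)$, where
\begin{itemize}
\item[1.] $T$ is zero-sum free of length $D-1$;
\item[2.] $|Z|=tN-1$, and $Z$ is a product of sequences $h^{[\ord(h)]}$, repetitions allowed, with $\ord(h)\in\{1,n,N\}$ and $\vp_h(T)=\ord(h)-1$;
\item[3.] $g\in G$ satisfies $ig\notin\Sigma_{\geq i+1}(T)$ for all $i\in[1,b-tN]$.
\end{itemize}
\end{theorem}

The sequences $T$ in both theorems are known explicitly. In the range studied in \cite{GL2}, we obtain the following list.

\begin{corollary}\label{cor}
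Let $k\in[2,n-2]$ and $a\in[1,N]$. If $|S|=D+k+a-2$ and $S$ avoids $[a,D-k]$, then $S$ is as in Theorem \ref{thm-main}(b), or
\begin{align*}
S&=0^{[a-1-un]}\bdot e_1^{[un+n-1]}\bdot e_2^{[sn-1]}\bdot(e_1+e_2)^{[(m-s)n+k]},\quad\mbox{or}\\
S&=0^{[a-1]}\bdot g_1^{[n-1]}\bdot g_2^{[n-1]}\bdot(g_1+g_2)^{[(m-1)n+k]}.
\end{align*}
Here $u\geq0$, $s\in[1,m]$, $(e_1,e_2)$ is a basis with $\ord(e_2)=N$, and $\{g_1,g_2\}$ is a generating set with $\ord(g_1+g_2)=N$.
\end{corollary}

The known cases $a=1$ and $b=N$ are inputs to our proofs. If $2a\leq b+2$, then Theorem \ref{thm-direct} follows from \eqref{WZ} by removing short zero-sums. For larger $a$ this fails, since two zero-sums shorter than $a$ may together be longer than $b$. Section \ref{sec-prime} deals with this difficulty in $C_p\oplus C_p$. Section \ref{sec-red} proves Theorem \ref{thm-main}, using block decompositions and exchanges of terms in the manner of \cite{GL2,SchmidR}. Section \ref{sec-long} proves the other results.

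\section{Subsums of Fixed Length in the Prime Case}\label{sec-prime}

In this section $p\geq5$ is prime, $G=C_p\oplus C_p$, and a \emph{line} is a coset of a subgroup of order $p$. Our aim is Proposition \ref{prop-cover}, which gives conditions for $\Sigma_{p+j}(X)=G$. The closest earlier results are the covering theorems of Liu \cite{Liu}, for sequences with multiplicities at most $(p-1)/2$. We must allow multiplicities up to $p-1$.

Let $\F$ be an algebraic closure of $\F_p$, and identify $G$ with the group of linear forms $\F_px+\F_py\subseteq\F[x,y]$. We write $P\sim Q$ if two nonzero forms are proportional. A line has \emph{direction} $\ell$ if the differences of its points are scalar multiples of $\ell$. For a form $H$ of degree $2p-2$, let $\mu(H)$ be its coefficient of $x^{p-1}y^{p-1}$. Then $\mu(H)=0$ exactly when $H$ lies in the ideal $(x^p,y^p)$, and this ideal is unchanged by invertible linear substitutions.

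Let $\Qc$ be the three-dimensional space of quadratic forms. For $A\subseteq G$, put
$$V(A)=\Big\{\sum_{g\in A}\lambda_gg^2:\ \lambda_g\in\F,\ \sum_{g\in A}\lambda_g=0,\ \sum_{g\in A}\lambda_gg=0\Big\}\subseteq\Qc.$$
This subspace does not change when $A$ is translated or replaced by $-A$. We begin with an instance of the polynomial method.

\begin{lemma}\label{lem-poly}
If $P_i\in V(A_i)$ for $i\in[1,p-1]$ and $\mu(P_1\cdots P_{p-1})\neq0$, then $A_1+\ldots+A_{p-1}=G$.
\end{lemma}

\begin{proof}
Use the coordinates $(u,v)$ for $ux+vy$. The indicator function of a point $(u_0,v_0)$ of $G$ is the polynomial $f=(1-(u-u_0)^{p-1})(1-(v-v_0)^{p-1})$. With the weights that give $P_i$, define an operator on $\F[u,v]$ by $(\Delta_ih)(w)=\sum_{g\in A_i}\lambda_gh(w+g)$. By Taylor expansion to second order, $\Delta_ih$ equals $\frac12P_i(\partial_u,\partial_v)h$ up to terms of degree at most $\deg h-3$. Hence $\Delta_1\cdots\Delta_{p-1}f$ is the nonzero constant $2^{1-p}((p-1)!)^2\mu(P_1\cdots P_{p-1})$. Its value at $0$ is a linear combination of values of $f$ on $A_1+\ldots+A_{p-1}$, so this set contains $(u_0,v_0)$.
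\end{proof}

Equip $\Qc$ with the nondegenerate bilinear form
$$\la\alpha x^2+\beta xy+\gamma y^2,\ \alpha'x^2+\beta'xy+\gamma'y^2\ra=\beta\beta'-2\alpha\gamma'-2\alpha'\gamma.$$
It polarizes the discriminant, so orthogonality does not depend on the coordinates. In particular, for independent linear forms $\ell$ and $\ell'$,
\begin{equation}\label{perp}
(\ell^2)^\perp=\F\ell^2+\F\ell\ell'\quad\mbox{and}\quad(\ell\ell')^\perp=\F\ell^2+\F(\ell')^2.
\end{equation}
Let $\{R,H\}=R_xH_y-R_yH_x$ be the Jacobian. It is a derivation in $H$.

\begin{lemma}\label{lem-jac}
Let $R,Q,Q'\in\Qc$ with $Q,Q'\neq0$.
\begin{itemize}
\item[1.] $\la\{R,Q\},Q'\ra=-4\det(R,Q,Q')$ in the basis $x^2,xy,y^2$, and $R\mapsto\{R,Q\}$ maps $\Qc$ onto $Q^\perp$.
\item[2.] $\{R,Q\}Q'-Q\{R,Q'\}$ is a sum of products $PP'$ with $P\in Q^\perp$ and $P'\in(Q')^\perp$.
\item[3.] $\mu(\{R,H\})=0$ for every form $H$ of degree $2p-2$.
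\end{itemize}
\end{lemma}

\begin{proof}
The formula in Item 1 follows by expansion. It shows that the map has kernel $\F Q$ and image inside $Q^\perp$, hence equal to $Q^\perp$.

By Euler's identity, the matrix with rows $(P,P_x,P_y)$ for $P=R,Q,Q'$ is singular. Thus the form in Item 2 equals $-R\{Q,Q'\}$. This is zero if $Q\sim Q'$. Otherwise, $R\in\Qc=Q^\perp+(Q')^\perp$ and $\{Q,Q'\}\in Q^\perp\cap(Q')^\perp$, which gives Item 2.

Finally, $\{R,H\}=(R_xH)_y-(R_yH)_x$, and $x^{p-1}y^{p-1}$ does not occur in a partial derivative.
\end{proof}

A \emph{quadruple} is a four-element subset of $G$ not contained in a line. Every quadruple is a translate of a set $\{0,e,f,ue+vf\}$ with $(e,f)$ a basis.

\begin{lemma}\label{lem-quad}
Let the quadruple $B$ be a translate of $\{0,e,f,ue+vf\}$, and put
\begin{equation}\label{QB}
Q_B=u(u-1)e^2+2uv\,ef+v(v-1)f^2.
\end{equation}
\begin{itemize}
\item[1.] $V(B)=V(\Sigma_3(B))=\F Q_B\neq0$, and $Q_B^\perp\subseteq V(\Sigma_2(B))$.
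\item[2.] $Q_B\sim\ell^2$ if and only if three points of $B$ lie on a line of direction $\ell$.
\item[3.] Suppose exactly two points of $B$ lie on some line of direction $\ell$. Then $\ell^2\nmid Q_B$, and $\ell\mid Q_B$ only if the other two points also lie on a line of direction $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to a scalar, $B$ has one affine relation, and it gives the form $(ue+vf)^2-ue^2-vf^2=Q_B$. This is nonzero because $(u,v)\notin\{(0,0),(1,0),(0,1)\}$. Also $\Sigma_3(B)=\sigma(B)-B$. If $B=\{c,c',d,d'\}$, then the weights $1,-1,-1,1$ on $c+d$, $c+d'$, $c'+d$, $c'+d'$ show that $(c-c')(d-d')\in V(\Sigma_2(B))$. So this space contains
$$e\,(ue+(v-1)f)\quad\mbox{and}\quad f\,((u-1)e+vf).$$
These forms are orthogonal to $Q_B$. They are independent, since their coefficient matrix has minors $u(u-1)$, $uv$ and $v(v-1)$. This proves Item 1.

The discriminant of \eqref{QB} is $4uv(u+v-1)$, which vanishes exactly when three points of $B$ are collinear. In that case we may choose the notation so that $v=0$, and then $Q_B\sim e^2$. This proves Item 2. In Item 3, we may take $e\sim\ell$ and $v\neq0$, and the assertion can be read from \eqref{QB}.
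\end{proof}

The next lemma plays the role of Peng's nonvanishing theorem in the group algebra \cite{Peng}. Its proof uses a Wronskian, as does that of the Mason--Stothers theorem.

\begin{lemma}\label{lem-wronsk}
Let $F\neq0$ be a form of degree $2p-2$ whose linear factors all have multiplicity at most $p-1$. Then $\mu(\ell'F/\ell)\neq0$ for some linear forms $\ell,\ell'$ with $\ell\mid F$.
\end{lemma}

\begin{proof}
Otherwise $F/\ell\in(x^p,y^p)$ for every linear factor $\ell$. After a change of coordinates, $y\nmid F$. Set $y=1$ and divide with remainder: $F=F_1x^p+F_0$, where $\deg F_1=p-2$ and $\deg F_0<p$. For each $\ell$, we have $F/\ell=H_1x^p+H_0$ with $\deg H_0\leq p-3$, so $F_1=\ell H_1$. Thus every root of $F$ is a root of $F_1$, and therefore $F$ divides
$$F_1F'-F_1'F=F_1F_0'-F_1'F_0.$$
The right side has degree less than $2p-2$, so it vanishes. Hence $F'/F=F_1'/F_1$. Comparing residues, each root has the same multiplicity modulo $p$ in $F$ and in $F_1$. These multiplicities lie in $[0,p-1]$, so $\deg F=\deg F_1$, a contradiction.
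\end{proof}

\begin{proposition}\label{prop-cover}
Let $j\in[1,p-3]$, and let $X\in\Fc(G)$ satisfy $|X|=4p-4$, $\mathsf h(X)\leq p-1$ and $|\supp(X)|\geq5$. If every line contains at most $2p-2+j$ terms of $X$, then $\Sigma_{p+j}(X)=G$.
\end{proposition}

\begin{proof}
By a \emph{partition} we mean a factorization $X=B_1\bdot\ldots\bdot B_{p-1}$ into quadruples. To find one, use $\mathsf h(X)\leq p-1$ to split $X$ into $p-1$ four-element sets. Suppose one of them, $B$, lies in a line $L$. As $2p-2+j<3(p-1)$, another, $B'$, has at most two points on $L$. Fix $g'\in B'\setminus L$. There are at least two points $g\in B\setminus B'$, and at most one of them makes $(B'\setminus\{g'\})\cup\{g\}$ collinear. Exchanging a suitable $g$ with $g'$ turns both sets into quadruples. Repeating this gives a partition.

Assume that $\Sigma_{p+j}(X)\neq G$. Given a partition, put $Q_i=Q_{B_i}$ and $F=Q_1\cdots Q_{p-1}$. Let $J\subseteq[1,p-1]$ satisfy $|J|\leq j+1$ and $|J|\equiv j+1\pmod2$. Take two terms from each $B_i$ with $i\in J$, three terms from each of $(j+1-|J|)/2$ other quadruples, and one term from each of the rest. This makes $p+j$ terms, so Lemmas \ref{lem-poly} and \ref{lem-quad}.1 give
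\begin{equation}\label{vanish}
\mu\Big(\prod_{i\in J}P_i\prod_{i\notin J}Q_i\Big)=0\quad\mbox{whenever $P_i\in Q_i^\perp$ for all $i\in J$}.
\end{equation}

For a nonzero linear form $\ell$, the \emph{type} $\tau(B)\in[0,2]$ of a quadruple is the multiplicity of $\ell$ in $Q_B$. Put $\delta(\ell)=\sum_i\tau(B_i)-(p-1)$. If $\ell\not\sim\ell'$, then $\delta(\ell)+\delta(\ell')\leq0$. Call the partition \emph{balanced} if $\delta(\ell)\leq0$ for all $\ell$.

\subsection*{Claim 1} For every partition and every $\ell$, we have $\delta(\ell)\notin[1,j+1]$.

\begin{proof}
Suppose $\delta=\delta(\ell)\in[1,j+1]$, and let $n_i$ count the quadruples of type $i$. Then $\delta=n_2-n_0$, so $n_2\geq1$. Also $n_0+n_1\geq1$ because $\delta<p-1$, so $n_1+n_2\geq\delta+1$. We can therefore choose a set $J$ of indices of positive type, including one of type $2$, with $|J|\in\{\delta,\delta+1\}$ and $|J|\equiv j+1\pmod 2$. Then $|J|\leq j+1$.

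By \eqref{perp}, for each $i\in J$ some $P_i\in Q_i^\perp$ contains $\ell$ exactly $\tau(B_i)-1$ times. Use these forms, except that when $|J|=\delta+1$ we take $P_i=Q_i\in Q_i^\perp$ for one index of type $2$. The product in \eqref{vanish} now contains $\ell$ exactly $p-1$ times. Taking $\ell$ as a coordinate shows that it is not in $(x^p,y^p)$, a contradiction.
\end{proof}

\subsection*{Claim 2} There is a balanced partition.

\begin{proof}
In an unbalanced partition, Claim 1 gives $\delta(\ell)\geq j+2\geq3$ for some $\ell$. Then some quadruple $B$ has type $2$, so it consists of three points on a line $L$ of direction $\ell$ and a point $d\notin L$. Since
$$\sum_i(\tau(B_i)+1)=2p-2+\delta(\ell)>\sum_i|B_i\cap L|,$$
another quadruple $B'$ has $|B'\cap L|\leq\tau(B')$. We exchange a point $g\in(B\cap L)\setminus B'$ with a point $g'\in B'\setminus(L\cup\{d\})$. The new $B$ is a quadruple of type at most $1$, by Lemma \ref{lem-quad}.3. The points are chosen as follows.

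If $\tau(B')=2$, then three points of $B'$ lie on a line $L'\neq L$ of direction $\ell$. Take $g'$ on $L'$. The new $B'$ has exactly two points on $L'$, so it is a quadruple of type at most $1$.

If $\tau(B')=1$, then $B'$ has no three collinear points and at most one point on $L$. For any choice, the new $B'$ is a quadruple with no three points on a line of direction $\ell$, so it has type at most $1$.

If $\tau(B')=0$, then $B'\cap L=\emptyset$. Take $g'$ off the line of direction $\ell$ through $d$, so that the new $B$ has type $0$. Take $g$ so that the new $B'$ is not collinear; at most one of the three choices fails. Again the new $B'$ has type at most $1$.

In each case $\delta(\ell)$ falls by at least $1$ and at most $4$. Repeat until $\delta(\ell)\leq j+1$. At that point $\delta(\ell)\geq-1$, so $\delta(\ell')\leq1$ for all $\ell'\not\sim\ell$. By Claim 1, the partition is balanced.
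\end{proof}

\subsection*{Claim 3} In a balanced partition, the $Q_i$ are pairwise proportional and are not squares.

\begin{proof}
Define $\phi_i:\Qc\to\F$ by $\phi_i(P)=\mu(PF/Q_i)$. We first show that $\phi_i$ vanishes on $Q_i^\perp$. For even $j$, this is \eqref{vanish} with $|J|=1$. Let $j$ be odd and $R\in\Qc$. By Lemma \ref{lem-jac}.2 and \eqref{vanish} with $|J|=2$, the $p-1$ values $\phi_i(\{R,Q_i\})$ are equal. Their sum is $\mu(\{R,F\})=0$, so each is zero. Now apply Lemma \ref{lem-jac}.1.

If $\mu(F)=0$, then $\phi_i$ vanishes on $Q_i^\perp+\F Q_i$. By \eqref{perp}, this space contains $\ell'Q_i/\ell$ for all linear forms $\ell,\ell'$ with $\ell\mid Q_i$. As this holds for all $i$, it contradicts Lemma \ref{lem-wronsk}. Hence $\phi_i(Q_i)=\mu(F)\neq0$. It follows that $\ker\phi_i=Q_i^\perp$ and $Q_i\notin Q_i^\perp$, so $Q_i$ is not a square. It also follows that $j$ is even, since otherwise \eqref{vanish} would apply with $J=\emptyset$.

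Thus $j\geq2$, and \eqref{vanish} applies with $|J|=3$. Let $P\in Q_1^\perp$ and $H=PF/Q_1$. By Lemma \ref{lem-jac}.2, the values $c_i=\mu(\{Q_2,Q_i\}H/Q_i)$ for $i\in[2,p-1]$ are all equal, and $c_2=0$. Therefore
$$0=\mu(\{Q_2,H\})=\phi_1(\{Q_2,P\})+\sum_{i=2}^{p-1}c_i=\phi_1(\{Q_2,P\}).$$
So $\{Q_2,P\}\in Q_1^\perp$, that is, $\det(Q_2,P,Q_1)=0$. This holds for all $P\in Q_1^\perp$ and for $P=Q_1$, hence for all $P\in\Qc$. Thus $Q_1\sim Q_2$. The same argument applies to any two indices.
\end{proof}

Fix a balanced partition. As $|\supp(X)|\geq5$, we may assume $B_1\neq B_2$. Exchange some $g\in B_1\setminus B_2$ with some $g'\in B_2\setminus B_1$. By Claim 3, no $B_i$ had three collinear points, so the result is a partition. The unchanged quadruples have type at most $1$ for every $\ell$, so the new partition has $\delta(\ell)\leq2$. It is balanced by Claim 1. By Claim 3, the old and the new $Q_1$ are both proportional to $Q_3$.

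Translate so that $B_1\setminus\{g\}=\{0,e,f\}$, and write $g=ue+vf$. Then $uv(u+v-1)\neq0$. By \eqref{QB}, the form $Q_1$, up to a scalar, determines $\rho=(u-1)/v$ and $\rho'=(v-1)/u$. The system $u-\rho v=1$, $v-\rho'u=1$ has determinant $(u+v-1)/(uv)\neq0$, and the coordinates of $g'$ also satisfy it. Hence $g'=g$, a contradiction.
\end{proof}

\section{Reduction to the Prime Case}\label{sec-red}

We now prove Theorem \ref{thm-main}. We need two known inverse results. The first is the case $a=m=1$ \cite{GGG,ReiherB,GL1,EG}.

\begin{theirtheorem}\label{thm-A}
Let $n\geq2$ and $k\in[0,n-2]$, and let $T\in\Fc(C_n\oplus C_n)$ have length $2n-2+k$ and avoid $[1,2n-1-k]$. Then there is a basis $(e_1,e_2)$ with the following property. If $k\geq2$, then $T=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$. If $k\leq1$, then $T$ is obtained by deleting $1-k$ terms from a sequence
$$e_1^{[n-1]}\bdot{\prod}^\bullet_{i\in[1,n]}(x_ie_1+e_2)\quad\mbox{with}\quad x_1+\ldots+x_n\equiv1\pmod n.$$
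\end{theirtheorem}

In Theorem \ref{thm-A}, all terms of $T$ have order $n$, and at most two elements have multiplicity $n-1$. If there are two, say $f_1$ and $f_2$, then
\begin{equation}\label{two}
(f_1,f_2)\mbox{ is a basis}\quad\mbox{and}\quad T=f_1^{[n-1]}\bdot f_2^{[n-1]}\bdot(f_1+f_2)^{[k]}.
\end{equation}
This is clear for $k\geq2$. For $k\leq1$, note that $f_1^{[n-1]}\bdot f_2^{[n-1]}$ is zero-sum free, and that $\sigma(T)=0$ when $k=1$.

The second result is classical for cyclic groups (see \cite{GG}). In rank two, it combines \cite[Corollary 1.4]{Liu} with \cite[Theorem 3.1]{SchmidR}; we need that case only for composite $n$.

\begin{theirtheorem}\label{thm-B}
Let $r\geq2$. Let $K=C_r$ and $\nu=2r-2$, or let $K=C_r\oplus C_r$ and $\nu=4r-4$, so that $\mathsf s_{[r,r]}(K)=\nu+1$. If $Y\in\Fc(K)$ has length $\nu$ and $0\notin\Sigma_r(Y)$, then $Y=\prod^\bullet_{\alpha\in A}\alpha^{[r-1]}$. In the first case, $A$ is a translate of $\{0,e_1\}$ with $e_1$ a generator. In the second, $A$ is a translate of $\{0,e_1,e_2,xe_1+e_2\}$ with $(e_1,e_2)$ a basis and $\gcd(x,r)=1$.
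\end{theirtheorem}

\begin{lemma}\label{lem-Y}
In Theorem \ref{thm-B}, $\Sigma_{r-1}(Y)=K$ and $\Sigma_r(Y)=K\setminus\{0\}$. Moreover, changing the value of one term of $Y$ creates an $r$-term zero-sum.
\end{lemma}

\begin{proof}
Adjoining any term creates an $r$-term zero-sum, which gives the first equality. For the second, we may ignore the translation. The terms $0$ and $e_1$ give all nonzero multiples of $e_1$. In rank two and for $y\in[1,r-1]$, we also obtain $(cx+c')e_1+ye_2$ for all $c\in[0,y]$ and $c'\in[0,r-y]$. Since $(y+1)+(r-y+1)>r$, the numbers $cx+c'$ cover all residues modulo $r$.

After a change of one term, some element has multiplicity $r-2$, so Theorem \ref{thm-B} gives the last assertion for $r\geq3$. For $r=2$ we have $A=K$, and the change creates a repeated term.
\end{proof}

The next lemma identifies a zero-sum that can be adjoined to an extremal sequence without creating other short zero-sum lengths.

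\begin{lemma}\label{lem-one}
Let $T$ be as in Theorem \ref{thm-A}, let $b=2n-1-k$, and let $Z$ be a zero-sum of length $z\in[2,n]$. Suppose the zero-sum subsequences of $T\bdot Z$ with length in $[1,b]$ all have length $z$, and no two of them are disjoint. Then $Z=e^{[n]}$ for some $e$ with $\vp_e(T)=n-1$.
\end{lemma}

\begin{proof}
Let $g$ be a term of $Z$; it is nonzero because $z\geq2$. By the remarks after Theorem \ref{thm-A}, it suffices to show $\vp_g(T)=n-1$. Note that $b\geq n+1$.

Suppose first that $g=xe$ with $x\in[1,n-1]$ and $\vp_e(T)=n-1$. The zero-sum $g\bdot e^{[n-x]}$ shows that $z=n-x+1$. The zero-sum $Z\bdot g^{[-1]}\bdot e^{[x]}$ then has length $n$, so $z=n$ and $g=e$, as required.

Let $k\geq2$. By the previous paragraph, we may assume $g=-xe_1-ye_2$ with $x,y\in[1,n-1]$. Put $i_0=\min\{x,y,k\}\geq1$. For $i\in[0,i_0]$, the sequence $g\bdot e_1^{[x-i]}\bdot e_2^{[y-i]}\bdot(e_1+e_2)^{[i]}$ is a zero-sum of length $1+x+y-i$. For $i=i_0$ this length is at most $b$, so it is $z$. For $i=i_0-1$ it is $z+1\leq b$, a contradiction.

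Let $k=1$. We may assume $g=xe_1+ye_2$ with $y\in[1,n-1]$. Any $n-y$ of the terms $x_ie_1+e_2$, with a suitable number of copies of $e_1$, complete $g$ to a zero-sum of length at most $2n-y$. The $x_i$ are not all congruent modulo $n$, so two different lengths occur. Since $b=2n-2$, this forces $y=1$. The lengths are then $n+(x_i-x-1)_n$ for $i\in[1,n]$, and each must be $n$ or $2n-1$. So each $x_i$ is congruent to $x+1$ or to $x$. As $\sum x_i\equiv1$, exactly one is congruent to $x+1$, and $\vp_g(T)=n-1$.

Let $k=0$, so that $b$ is the Davenport constant. Then every nontrivial zero-sum subsequence of $T\bdot Z$ is minimal, and so has length $z$. If $g=\sigma(T')$ with $T'\mid T$, the zero-sum $Z\bdot g^{[-1]}\bdot T'$ shows that $|T'|=1$. Such a $T'$ exists, so $g\in\supp(T)\setminus\Sigma_{\geq2}(T)$. If $g=e_1$, then $T$ cannot contain all $n$ terms $x_ie_1+e_2$, whose sum is $e_1$; hence $\vp_g(T)=n-1$. Otherwise $g=xe_1+e_2$, and $(x-x_i)_n\notin[1,\vp_{e_1}(T)]$ for every term $x_ie_1+e_2$ of $T$. If $\vp_{e_1}(T)=n-1$, all $n-1$ of these terms equal $g$. If $\vp_{e_1}(T)=n-2$, each $x_i$ is congruent to $x$ or $x+1$, and we finish as for $k=1$.
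\end{proof}

Suppose $S$ avoids $[a,b]$ and $Z\mid S$ is a zero-sum with $1\leq|Z|\leq b-a+1$. Then $|Z|<a$, and $S\bdot Z^{[-1]}$ avoids $[a-|Z|,b]$: adjoining $Z$ to a zero-sum with length in $[a-|Z|,a-1]$ gives a length in $[a,b]$. We call this step a \emph{reduction}; arguments of this kind go back to Gao \cite{Gao}. Reductions preserve extremality. We call $S$ \emph{reducible} if a series of reductions, possibly empty, leads to an interval $[a',b]$ with $2a'\leq b+2$.

\begin{lemma}\label{lem-red}
Let $a\leq n<b\leq2n-1$. If $S\in\Fc(C_n\oplus C_n)$ is $[a,b]$-extremal and reducible, then $\vp_0(S)=a-1$.
\end{lemma}

\begin{proof}
First let $2a\leq b+2$. Write $S=T\bdot Z_1\bdot\ldots\bdot Z_s$, where the $Z_i$ are zero-sums with lengths in $[1,b]$ and $s$ is maximal. Since $a-1\leq b-a+1$, removing the $Z_i$ in turn is a series of reductions, and $\sum|Z_i|\leq a-1$. As $T$ avoids $[1,b]$, it follows from \eqref{WZ} that $\sum|Z_i|=a-1$ and that $T$ is $[1,b]$-extremal. This holds for every such factorization with $s$ zero-sums. Hence the zero-sums in $T\bdot Z_i$ with length in $[1,b]$ all have length $|Z_i|$, and no two are disjoint. Since $|Z_i|<n$, Lemma \ref{lem-one} forces $|Z_i|=1$ for all $i$.

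For the general case, use induction on $a$, with $a\geq2$. By the first part, the reductions can be continued until the interval is $[1,b]$. Let $Z$ be the last zero-sum removed and $T$ the sequence that remains. Then $T\bdot Z$ is $[a',b]$-extremal with $a'-1=|Z|\leq b-a'+1$. By the first part, $Z$ consists of zeros. If we remove one of these zeros at the start, the other reductions remain permissible. So $S\bdot0^{[-1]}$ is $[a-1,b]$-extremal and reducible, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem-unique}
Let $m\geq2$, and let $T\in\Fc(C_n\oplus C_{mn})$ avoid $[1,N]$ with $|T|\geq D-1$. Then at most one element $e$ satisfies $ne=0$ and $e^{[n-1]}\mid T$. It has order $n$ and multiplicity $n-1$.
\end{lemma}

\begin{proof}
The last assertion is clear. If $e$ and $e'$ are two such elements, then $e^{[n-1]}\bdot(e')^{[n-1]}$ is zero-sum free, so $e$ and $e'$ generate a subgroup $H\cong C_n\oplus C_n$ of index $m$. There are at least $(m-1)n\geq m$ other terms, and between $1$ and $m$ of them have their sum in $H$. This gives a nontrivial zero-sum of length at most $m+2n-2\leq N$, a contradiction.
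\end{proof}

We come to the multiplicative step.

\begin{proposition}\label{prop-mult}
Let $q,r\geq2$, $N=qr$ and $j\in[1,q-1]$. Suppose every $[q,q+j]$-extremal sequence over $C_q\oplus C_q$ has exactly $q-1$ zero terms. Let $S\in\Fc(G)$ be $[N,N+j]$-extremal.
\begin{itemize}
\item[1.] If $G=C_q\oplus C_{qr}$, then $S$ has the form (a) or (b) of Theorem \ref{thm-main}.
\item[2.] If $G=C_{qr}\oplus C_{qr}$, then $S$ is reducible.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K=qG$, let $\varphi:G\to G/K\cong C_q\oplus C_q$ be the natural map, and let $\nu$ be as in Theorem \ref{thm-B}. In both cases, $|S|=\nu q+4q-4-j$. A \emph{block} is a $q$-term subsequence with sum in $K$. By \eqref{EGZ}, there is a \emph{block decomposition}
$$S=W\bdot W_1\bdot\ldots\bdot W_\nu$$
with blocks $W_i$, and any given block can serve as $W_1$. The sums of disjoint blocks contain no $r$-term zero-sum. Hence $S$ does not have $\nu+1$ disjoint blocks, and by Theorem \ref{thm-B},
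$$Y=\sigma(W_1)\bdot\ldots\bdot\sigma(W_\nu)={\prod}^\bullet_{\alpha\in A}\alpha^{[r-1]}.$$
The following claims hold for every block decomposition.

\subsection*{Claim A} $W=0^{[q-1]}\bdot T$ with $\varphi(T)$ a $[1,q+j]$-extremal sequence. If $U\mid W\bdot W_i$ has $\sigma(U)\in K$ and $|U|\in[q,q+j]$, then $\sigma(U)=\sigma(W_i)$.

\begin{proof}
We use the three assertions of Lemma \ref{lem-Y} in turn. As $\Sigma_{r-1}(Y)=K$, the sequence $\varphi(W)$ avoids $[q,q+j]$, so it is extremal. Thus exactly $q-1$ terms of $W$ lie in $K$, and by \eqref{pad} the image of the others is $[1,q+j]$-extremal. A nonzero term of $W$ in $K$ would form a zero-sum of length $N+1$ with $r$ of the blocks. Finally, if $\sigma(U)\neq\sigma(W_i)$, then $U$ and $r-1$ blocks with indices other than $i$ form a zero-sum with length in $[N,N+j]$.
\end{proof}

\subsection*{Claim B} A block with a term in $K$ equals $0^{[q]}$. A nontrivial subsequence of $S$ with its sum in $K$ and no term in $K$ has length at least $q$.

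\begin{proof}
We may take the block to be $W_1$. If $g\in K$ is one of its terms, replace $W_1$ by the block $0^{[q-1]}\bdot g$, using the zeros of $W$. By Claim A, the new remainder $T\bdot W_1\bdot g^{[-1]}$ contains $q-1$ zeros. So all other terms of $W_1$ are zero. Repeating this with one of them in place of $g$ shows $g=0$. A counterexample to the second assertion could be filled up with zeros to a block, contrary to the first.
\end{proof}

Call $\alpha\in A$ \emph{good} if it is a term of some $(r-1)$-term zero-sum subsequence of $Y$.

\subsection*{Claim C} If $\sigma(W_i)$ is good and $W_i\neq0^{[q]}$, then $W_i=g^{[q]}$ with $\vp_g(T)=q-1$.

\begin{proof}
Let $U\mid T\bdot W_i$ with $\sigma(U)\in K$ and $|U|\in[1,q+j]$. By Claims B and A, $|U|\geq q$ and $\sigma(U)=\sigma(W_i)$. So $U$ and $r-2$ blocks with indices other than $i$ form a zero-sum of length $N-2q+|U|<N$. If $|U|>q$, the zeros of $W$ can bring its length to $N$. Hence $|U|=q$. No two such $U$ are disjoint, since $S$ does not have $\nu+1$ disjoint blocks. Lemma \ref{lem-one} now gives $\varphi(W_i)=\overline e^{\,[q]}$ with $\vp_{\overline e}(\varphi(T))=q-1$. Any $q$ of the $2q-1$ terms of $T\bdot W_i$ with image $\overline e$ have the same sum, so these terms are equal.
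\end{proof}

Suppose $0\in A$. Removing the $q-1$ zeros of $W$ and then the $r-1$ blocks with sum $0$ is a series of reductions, which leaves a $[1,N+j]$-extremal sequence $T^*$ with $T\mid T^*$. So $S$ is reducible. Since $0$ is good, each removed block is $0^{[q]}$, or is $e^{[q]}$ with $qe=0$ and $e^{[q-1]}\mid T^*$. In the setting of Item 1, Lemma \ref{lem-unique} shows that $S$ has the form (a).

From now on, let $0\notin A$. By Lemma \ref{lem-Y}, $Y$ has an $(r-1)$-term zero-sum. It is not constant, as $(r-1)\alpha=-\alpha$. So there are two good elements $\alpha_1\neq\alpha_2$. Put $k=q-1-j$, so that $|T|=2q-2+k<3q-3$. By Claim C and \eqref{two}, there are $g_1,g_2$ such that $(\varphi(g_1),\varphi(g_2))$ is a basis, every $W_i$ with sum $\alpha_l$ equals $g_l^{[q]}$, and
\begin{equation}\label{Tform}
T=g_1^{[q-1]}\bdot g_2^{[q-1]}\bdot h_1\bdot\ldots\bdot h_k\quad\mbox{with}\quad\varphi(h_i)=\varphi(g_1+g_2).
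\end{equation}

In Item 1, $A=\{\alpha_1,\alpha_2\}$, and $\alpha_1-\alpha_2=q(g_1-g_2)$ generates $K$. So $g_1,g_2$ generate $G$ and $\ord(g_1-g_2)=N$. For $c\in[1,r-1]$, the subsequence $0\bdot h_i\bdot g_1^{[cq-1]}\bdot g_2^{[(r-c)q-1]}$ has length $N$ and sum $h_i-g_1-g_2+c(\alpha_1-\alpha_2)$. None of these sums is zero, so $h_i=g_1+g_2$. Thus $S$ has the form (b).

In Item 2, we have $|A|=4$. We reach a contradiction by showing that $\gamma=\sigma(W_i)\notin\{\alpha_1,\alpha_2\}$ can take only one value. Such a block $W_i$ contains neither $g_1$ nor $g_2$, since each of these occurs $N-1$ times outside it.

Let $k\geq1$, and let $g$ be a term of $W_i$. Then $|T\bdot W_i\bdot g^{[-1]}|\geq3q-2$, so this sequence contains a block, by \eqref{WZ} and Claim B. Use that block in place of $W_i$. By Claim A, $Y$ is unchanged, so \eqref{Tform} also describes the new $T$, with the same $g_1$ and $g_2$. The new $T$ contains $g$, whence $\varphi(g)=\varphi(g_1+g_2)$. Thus, in the original decomposition, all terms of $W_i\bdot h_1$ have the same image. By Claim A they are equal, and $\gamma=qh_1$.

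Let $k=0$, so that $q+j=2q-1$, and let $g\bdot g'\mid W_i$. Choose $x,y,x',y'\in[0,q-1]$ such that the sequences
\begin{gather*}
U=g\bdot g_1^{[x]}\bdot g_2^{[y]},\qquad U'=g'\bdot g_1^{[x']}\bdot g_2^{[y']},\\
U''=g\bdot g'\bdot g_1^{[(x+x')_q]}\bdot g_2^{[(y+y')_q]}
\end{gather*}
have their sums in $K$. By Claim B, their lengths lie in $[q,2q]$. One of length $2q>\mathsf D(G/K)$ would split into two blocks inside $T\bdot W_i$, which is impossible. So all three have sum $\gamma$, by Claim A, and
$$\gamma=\sigma(U)+\sigma(U')-\sigma(U'')\in\{0,\alpha_1,\alpha_2,\alpha_1+\alpha_2\}.$$
Hence $\gamma=\alpha_1+\alpha_2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{pad}, we may assume $a=N$.

The listed sequences have the required length. Consider a zero-sum subsequence of the sequence in (a). Delete its zeros and, if $u>0$, as many factors $e^{[n]}$ as possible. This removes at most $N-1$ terms and leaves a zero-sum subsequence of $T$, which is empty or longer than $b$. So $S$ avoids $[N,b]$.

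In (b), let $0^{[w]}\bdot g_1^{[x]}\bdot g_2^{[y]}\bdot(g_1+g_2)^{[z]}$ be a zero-sum subsequence. Reducing modulo $nG$ gives $x+z=cn$ and $y+z=c'n$ with $c,c'\geq0$. The length is $(c+c')n+w-z$, where $w-z\in[-k,n-1]$. It can lie in $[N,b]$ only if $c+c'=m$. In that case the sum is $cn(g_1-g_2)$, so $c\in\{0,m\}$. This forces $z=0$ and $N\in\{x,y\}$, which is impossible.

Conversely, let $S$ be $[N,b]$-extremal. Assume first that $b=N+j$ with $j\in[1,n-1]$. For $m=1$, we show by induction on $n$ that $\vp_0(S)=n-1$, which gives (a) with $u=0$ by \eqref{pad}. By Lemma \ref{lem-red}, it is enough to show that $S$ is reducible. Note that $|S|=4n-4-j$.

Let $n=p$ be prime, and put $w=\vp_0(S)$. If $S$ is not reducible, then removing its zeros shows that $2(p-w)>p+j+2$, so $2w+j\leq p-3$. In particular, $p\geq5$ and $j\leq p-3$. The sequence $X=S\bdot0^{[j]}$ has length $4p-4$, and $0\notin\Sigma_{p+j}(X)$ by \eqref{pad}. We have $1\leq\vp_0(X)\leq p-3$, and all other multiplicities are at most $p-1$. Hence $|\supp(X)|\geq5$. By the Erd\H{o}s--Ginzburg--Ziv theorem, a line contains at most $2p-2$ terms of $S$, and so at most $2p-2+j$ terms of $X$. This contradicts Proposition \ref{prop-cover}.

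Let $n=qr$ with $q,r\geq2$. If $j<q$, apply Proposition \ref{prop-mult}.2. Otherwise write $j=j_1q+j_2$ with $j_1\in[1,r-1]$ and $j_2\in[0,q-1]$. Then
$$|S|=(4r-4-j_1)q+4q-4-j_2.$$
By \eqref{EGZ}, $S$ has $4r-4-j_1$ disjoint $q$-term subsequences with sums in $qG\cong C_r\oplus C_r$. These sums form an $[r,r+j_1]$-extremal sequence, so $r-1$ of them are zero by induction. As $q\leq j$, removing these $r-1$ zero-sums is a series of reductions. It leads to the interval $[q,b]$, and $2q\leq b$, so $S$ is reducible.

This settles $m=1$. Proposition \ref{prop-mult}.1 with $q=n$ and $r=m$ then settles $m\geq2$.

Finally, let $b>D$. Then $S$ is also $[N,D]$-extremal. If it has the form (a) for that interval, then $T$ is zero-sum free and we are done. Otherwise $S=0^{[n-1]}\bdot g_1^{[N-1]}\bdot g_2^{[N-1]}$, as in (b). Since $n(g_1-g_2)$ generates $nG$, some $c\in[1,m]$ satisfies $cng_1+(m+1-c)ng_2=0$. As $S$ has no zero-sum of length $N+n=D+1$, we must have $c\in\{1,m\}$. So $ng_1=0$ or $ng_2=0$, say the former. Then $(g_1,g_2)$ is a basis, and (a) holds with $e=g_1$ and $T=g_1^{[n-1]}\bdot g_2^{[N-1]}$.
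\end{proof}

\section{Higher Multiples of the Exponent}\label{sec-long}

In this section we prove Theorems \ref{thm-long} and \ref{thm-direct} and Corollary \ref{cor}. Translating a sequence does not change the sums of subsequences whose length is divisible by $N$. We begin with the single length $2N$.

\begin{proposition}\label{prop-2N}
Let $|S|=2N+D-2$ and $0\notin\Sigma_{2N}(S)$. Then $S$ is a translate of $0^{[2N-1-un]}\bdot e^{[un]}\bdot T$, where $T$ is zero-sum free, and either $u=0$ or else $m\geq2$, $\ord(e)=n$ and $\vp_e(T)=n-1$.
\end{proposition}

\begin{proof}
We first check the analogue for cyclic groups: if $r\geq2$ and $Y\in\Fc(C_r)$ has length $3r-2$ with $0\notin\Sigma_{2r}(Y)$, then $Y$ is a translate of $0^{[2r-1]}\bdot Y'$ with $Y'$ zero-sum free. Remove an $r$-term zero-sum $Z$. By Theorem \ref{thm-B}, after a translation the rest is $0^{[r-1]}\bdot\beta^{[r-1]}$ with $\beta$ a generator. A term $c\beta$ of $Z$ with $c\in[2,r-1]$ could be replaced by $0^{[r+1-c]}\bdot\beta^{[c]}$, giving a zero-sum of length $2r$. So $Z$ is $0^{[r]}$ or $\beta^{[r]}$, as needed.

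Next let $G=C_p\oplus C_p$ with $p$ prime. By \eqref{EGZ}, $S=Z\bdot R$ with $Z$ a zero-sum of length $p$. Then $|R|=3p-3$, and $R$ has no zero-sum of length $p$ or $2p$. Put $\hat h=(h,1)\in G\oplus C_p$ for $h\in G$. We use Olson's theorem \cite{Olson} that any product of $3p-2$ factors $1-X^v$ vanishes in the group algebra $\F_p[G\oplus C_p]$. It implies that any $3p-2$ terms of $S$ contain a zero-sum of length $p$ or $2p$. Hence $S$ has no zero-sum of length $3p$ either.

Let $g$ be a term of $Z$, and let $P$ be the product of $1-X^{\hat h}$ over the terms $h$ of $R$. As $P(1-X^{\hat g})=0$, the coefficients of $X^0$ and $X^{\hat g}$ in $P$ agree. The first is $1$. If $R'\mid R$ has sum $g$ and $|R'|\equiv1\pmod p$, then the zero-sum $Z\bdot g^{[-1]}\bdot R'$ must have length $p$, so $|R'|=1$. Thus the second coefficient is $-\vp_g(R)$, and $\vp_g(S)\geq p$. Translate so that $g=0$. Deleting $p$ zeros leaves a $[p,2p]$-extremal sequence, and Theorem \ref{thm-main} gives the result.

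We treat the other groups with $m=1$ by induction, writing $n=qr$ with $q,r\geq2$. Afterwards we treat $m\geq2$, taking $q=n$ and $r=m$. The argument is the same in both cases. Let $K=qG$ and let $\varphi:G\to G/K\cong C_q\oplus C_q$ be the natural map. Then $|S|=\nu q+3q-3$ with $\nu=2r+\mathsf D(K)-2$. By \eqref{EGZ}, $S=W\bdot W_1\bdot\ldots\bdot W_\nu$ with $|W_i|=q$ and $\sigma(W_i)\in K$. The sums $\sigma(W_i)$ contain no $2r$-term zero-sum. By induction or by the cyclic case, they form a translate of $0^{[2r-1]}\bdot Y'$ with $Y'$ zero-sum free. Translating $S$ by $g$ translates these sums by $qg$, so we may assume that they form $0^{[2r-1]}\bdot Y'$, with $\sigma(W_i)=0$ for $i\leq2r-1$.

Fix $i\leq2r-1$. We have $|Y'|=\mathsf D(K)-1\leq2r-2$ and $\Sigma_{\geq1}(Y')=K\setminus\{0\}$. Hence
$$\Sigma_{2r-2}(0^{[2r-2]}\bdot Y')=K\quad\mbox{and}\quad\Sigma_{2r-1}(0^{[2r-2]}\bdot Y')=K\setminus\{0\}.$$
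By the first equality, $\varphi(W\bdot W_i)$ has no zero-sum of length $2q$. Its length is $4q-3$, so it is a translate $\overline g+(0^{[2q-1]}\bdot\overline T)$ with $\overline T$ zero-sum free. In particular, $\varphi(W_i)=\overline g^{\,[q]}$. By the second equality, any $q$ of the $2q-1$ terms of $W\bdot W_i$ with image $\overline g$ have sum $0$. So these terms are equal, giving $W_i=g_i^{[q]}$ with $qg_i=0$ and $g_i^{[q-1]}\mid W$.

Translate $S$ by $-g_1$, which leaves each $\sigma(W_i)$ unchanged. Now
$$S=0^{[q-1]}\bdot W_1\bdot\ldots\bdot W_{2r-1}\bdot T\quad\mbox{with}\quad|T|=D-1\leq2N.$$
The complement of $T$ has zero-sums of all lengths in $[0,2N-1]$, so $T$ is zero-sum free. Each $g_i\neq0$ satisfies $qg_i=0$ and $g_i^{[q-1]}\mid T$. If $m=1$, there is no such $g_i$, because all terms of $T$ have order $n>q$. If $m\geq2$, Lemma \ref{lem-unique} completes the proof.
\end{proof}

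\begin{proof}[Proof of Theorem \ref{thm-long}]
By \eqref{pad}, we may assume $a=tN$. Let $T$ and $Z$ satisfy Items 1 and 2. We claim that
\begin{equation}\label{infl}
\Sigma_{tN+i}(T\bdot Z)=\Sigma_{\geq i+1}(T)\quad\mbox{for all }i\geq-1.
\end{equation}
From any subsequence of $T\bdot Z$, delete as many factors $h^{[\ord(h)]}$ with $h\in\supp(Z)$ as possible. This removes at most $tN-1$ terms and leaves a subsequence of $T$, which proves one inclusion. For the other, note that $|Z|\equiv-1\pmod N$. So $Z$ has at least $n-1$ zeros, and its factors of length $1$ or $n$ have total length at least $N-1$. Hence $Z$ has zero-sums of all lengths in $[0,tN-1]$. Since $|T|\leq tN-1$, this proves \eqref{infl}. It follows that $-g+(T\bdot Z)$ avoids $[tN,b]$ exactly when Item 3 holds.

It remains to show that a sequence $S$ with $|S|=tN+D-2$ and $0\notin\Sigma_{tN}(S)$ is a translate of such a $T\bdot Z$. By \eqref{EGZ}, $S=R\bdot Z_1\bdot\ldots\bdot Z_{t-1}$, where the $Z_i$ are zero-sums of length $N$ and $|R|=2N+n-3$. Proposition \ref{prop-2N} gives
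$$R\bdot Z_i=g_i+\big(0^{[2N-1-u_in]}\bdot e_i^{[u_in]}\bdot T_i\big).$$
Put $E_i=\{g_i\}$ if $u_i=0$, and $E_i=\{g_i,g_i+e_i\}$ otherwise. Since $T_i$ is zero-sum free, the deletion argument above shows that $Z_i$ is a product of sequences $h^{[n]}$ with $h\in E_i$. Therefore each element of $E_i$ has multiplicity congruent to $-1$ modulo $n$ in $R$. These multiplicities add up to $N-1$ if $|E_i|=1$, and to $N+n-2$ if $|E_i|=2$.

Renumber so that $|E_1|$ is maximal, and translate so that $g_1=0$. Then $R=0^{[N-1-un]}\bdot e_1^{[un]}\bdot T_1$ for some $u\in[0,u_1]$. We take $T=T_1$ and check that each $Z_i$ is a product of factors allowed in Item 2. This is clear if $E_i\subseteq E_1$. If $E_i=\{g_i\}\not\subseteq E_1$, then $Z_i=g_i^{[N]}$ and $\vp_{g_i}(T)=N-1$, so $\ord(g_i)=N$, as required. In the remaining case, $E_i$ and $E_1$ are distinct two-element sets, and $m\geq2$. They intersect, because $2(N+n-2)>|R|$. So $E_i$ contains an element $e\notin\{0,e_1\}$ with $ne=0$, and $e^{[n-1]}\mid T$. This contradicts Lemma \ref{lem-unique}.
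\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-direct}]
The lower bound follows from \eqref{WZ} and \eqref{pad}. For the upper bound, we may assume $a=tN$ by \eqref{pad}, and $b>N$ by \eqref{EGZ}. Suppose $S$ avoids $[a,b]$ and has length $a-1+\max\{D,2D-b\}$. Then deleting any one term leaves an $[a,b]$-extremal sequence.

Let $t=1$. By Theorem \ref{thm-main}, every $[N,b]$-extremal sequence has both zero and nonzero terms, and its number of zeros is congruent to $-1$ modulo $n$. Deleting a zero from $S$ and deleting a nonzero term cannot both give such a sequence.

Let $t\geq2$. By Theorem \ref{thm-long}, some translate of $S$ has the form $h\bdot T\bdot Z$. By \eqref{infl}, $\Sigma_{tN-1}(T\bdot Z)=\Sigma_{\geq0}(T)=G$ contains $-h$. So $0\in\Sigma_{tN}(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{GL2,EG}, every $[1,D-k]$-extremal sequence $T$ has one of the two displayed forms with $a=1$ and $u=0$. Insert these in Theorem \ref{thm-main}(a). If $u\geq1$, then $m\geq2$, and in the first form $e=e_1$. In the second form, we may assume $e=g_1$. Then $(g_1,g_2)$ is a basis, and $T$ also has the first form, with $s=1$.
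\end{proof}

\end{document}
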